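\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\cocf}{$co\mathcal{CF}$}
\newcommand{\cT}{\mathcal{T}_{2,c}}
\newcommand{\quatT}{\mathrm{QAut}(\mathcal{T}_{2,c})}
\newcommand{\CS}{\mathfrak{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Embedding $\mathrm{QAut}(\mathcal{T}_{2,c})$ into $V$]{Embedding $\mathrm{QAut}(\mathcal{T}_{2,c})$ into Thompson's group $V$ without the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 20F65; Secondary 20F10, 20B07}

\begin{abstract}
Bleak, Matucci and Neunh\"offer prove in \cite{bmn} that the group $\quatT$ of quasi-automorphisms of the $2$-edge-colored binary tree embeds into R.~Thompson's group $V$. Jaspars gives a shorter argument in \cite{jaspars}. Both proofs rely on the action of a quasi-automorphism on the boundary of the tree. We give an elementary proof in which that action never appears. The group $V$ acts faithfully on the set $D$ of eventually zero binary sequences, and $D$ is the product of the vertex set of the tree with $D$ itself. The embedding is $\tau\mapsto\tau\times\mathrm{id}$.
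\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and earlier proofs}
A finitely generated group is \emph{co-context-free}, or \cocf, if the words in its generators that represent non-trivial elements form a context-free language. Holt, Rees, R\"over and Thomas begin the study of these groups in \cite{hrrt}, and Lehnert and Schweitzer prove in \cite{ls} that R.~Thompson's group $V$ is one of them.

In his thesis \cite{lehnert}, Lehnert considers a second example. Let $\cT$ be the infinite rooted binary tree, with its left edges colored red and its right edges blue. The group $\quatT$, also known as $QV$, consists of the permutations of the vertices of $\cT$ that carry all but finitely many edges to edges of the same color. Lehnert proves that this group is \cocf\ and contains a copy of $V$, and he proposes the following.

\begin{conjecture}[Lehnert]
Every \cocf\ group embeds into $\quatT$.
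\end{conjecture}

The conjecture is now usually stated with $V$ in place of $\quatT$; see \cite{bdpr,jaspars} for recent progress. The two statements are equivalent because of the main result of \cite{bmn}.

\begin{theorem}[Bleak, Matucci, Neunh\"offer]\label{thm:main}
The group $\quatT$ is isomorphic to a subgroup of $V$.
\end{theorem}

The proof in \cite{bmn} splits a quasi-automorphism into an element of $V$, describing its action on the boundary of $\cT$, and a bijection between finite sets of vertices. It assembles a tree pair from these data, and then checks that the result is independent of the choices made and respects products.

The theorem also follows from several general theories. Audino, Aydel and Farley describe $\quatT$ as a braided diagram group in \cite{aaf}, and Genevois embeds this diagram group into $V$ using quasi-median geometry \cite[Corollary 1.3]{genevois}. Tarocchi realizes $\quatT$ as a rearrangement group in \cite{tarocchi}, and such groups embed into $V$ by work of Belk and Forrest \cite{bf}.

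The simplest proof known to us, and the closest to ours, is that of Jaspars \cite[Section 3]{jaspars}, who treats the tree of paths of any finite automaton. He regards $\quatT$ as a topological full group, acting on the compact space formed by the vertices of $\cT$ together with its boundary. After encoding this space in binary, he defines the embedding by two formulas, one for encoded vertices and one for encoded boundary points. The resulting maps are locally prefix replacements, and so lie in $V$ by compactness.

\subsection{Our proof, and how it compares}
We prove Theorem~\ref{thm:main} using the vertices alone. Let $W$ be the set of vertices of $\cT$, and let $D$ be the set of eventually zero binary sequences, on which $V$ acts faithfully. Cutting a sequence at its first $0$ in an odd position gives a bijection
\[
D\cong W\times D .
\]
Hence $\tau\mapsto\tau\times\mathrm{id}$ embeds the whole symmetric group $\Sym(W)$ into $\Sym(D)$. One computation then shows that quasi-automorphisms land in $V$.

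The embedding itself is not new. Up to the choice of code it is the one in \cite{bmn}, and the formula \eqref{eq:hat} below is Jaspars's formula for encoded vertices. Our contribution is the observation that, with the code chosen so that no encoded boundary point lies in $D$, this formula is the entire construction. One need not extend quasi-automorphisms to the boundary, nor show that the extensions are bijective and compatible with products. The second formula and the compactness argument of \cite{jaspars} are not needed, and neither are the decompositions and tree pair calculations of \cite{bmn}.

Section~\ref{sec:elements} recalls the two groups and Section~\ref{sec:main} gives the proof, which quotes no outside results. Section~\ref{sec:reverse}, which is not needed for Theorem~\ref{thm:main}, reads off Lehnert's embedding in the other direction from the same set $D$.

\section{Elements of $\quatT$ and of $V$}\label{sec:elements}

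We write $W=\{0,1\}^*$ for the set of finite binary words, $\varepsilon$ for the empty word, $|w|$ for the length of $w$, and $\CS=\{0,1\}^\omega$ for the Cantor set. Maps act on the right.

\subsection{Quasi-automorphisms}
The tree $\cT$ has vertex set $W$, with a red edge from $w$ to $w0$ and a blue edge from $w$ to $w1$. Thus a permutation $\tau$ of $W$ belongs to $\quatT$ when $(wa)\tau=(w\tau)a$ for all but finitely many pairs $(w,a)\in W\times\{0,1\}$. If $k$ exceeds the length of every exceptional $w$, then induction on $|u|$ gives
\begin{equation}\label{eq:deep}
(wu)\tau=(w\tau)u\qquad\text{for all } w,u\in W \text{ with } |w|\ge k .
\end{equation}

\begin{remark}
Regarding the edges as undirected gives the same group. Indeed, in that case, for long $w$ the vertices $w\tau,(wa)\tau,(waa)\tau,\dots$ form an infinite simple path in a single color. The edges of that color form disjoint rays, so every step of the path leads away from the root, and $(wa)\tau=(w\tau)a$.
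\end{remark}

\subsection{The action of $V$ on eventually zero sequences}
A \emph{cone} is a set $p\CS$ with $p\in W$. Two partitions of $\CS$ into cones $p_1\CS,\dots,p_n\CS$ and $q_1\CS,\dots,q_n\CS$ determine a homeomorphism $p_i\xi\mapsto q_i\xi$ of $\CS$, and $V$ is the group of all such homeomorphisms (see \cite{cfp}).

Let $D\subset\CS$ be the set of sequences containing only finitely many $1$'s. This set is dense and $V$-invariant, so restriction to $D$ identifies $V$ with a subgroup of $\Sym(D)$. It is the familiar action of $V$ on the dyadic rationals in $[0,1)$, and its elements are recognized in the expected way.

\begin{lemma}\label{lem:V}
Let $g\in\Sym(D)$. Suppose that there are words $p_i,q_i$, for $1\le i\le n$, such that the sets $p_iD$ partition $D$ and $(p_i\xi)g=q_i\xi$ for all $\xi\in D$. Then $g\in V$.
\end{lemma}

\begin{proof}
As $g$ is a bijection, the sets $q_iD$ also partition $D$. In each of the families $(p_i\CS)$ and $(q_i\CS)$, any overlap or gap is an open set missing $D$, and so is empty. Both families therefore partition $\CS$, and the element of $V$ they determine restricts to $g$.
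\end{proof}

\section{An embedding $\quatT\hookrightarrow V$}\label{sec:main}

For a word $w=a_1a_2\cdots a_n$ we put
\[
\ov{w}=1a_1\,1a_2\cdots 1a_n ,
\]
so that $\ov{\varepsilon}=\varepsilon$ and $\ov{wu}=\ov{w}\,\ov{u}$.

\begin{lemma}\label{lem:product}
The map $W\times D\to D$ given by $(w,\xi)\mapsto\ov{w}\,0\,\xi$ is a bijection.
\end{lemma}

\begin{proof}
Number the positions of a sequence from $1$. Writing it as $\ov{w}\,0\,\xi$ is the same as cutting it at its first $0$ in an odd position. Every element of $D$ has such a $0$.
\end{proof}

For any permutation $\tau$ of $W$, we may therefore define a permutation $\widehat{\tau}$ of $D$ by
\begin{equation}\label{eq:hat}
(\ov{w}\,0\,\xi)\,\widehat{\tau}=\ov{w\tau}\,0\,\xi\qquad(w\in W,\ \xi\in D).
\end{equation}
We can now prove Theorem~\ref{thm:main}, in the following explicit form.

\begin{theorem}\label{thm:explicit}
The rule $\tau\mapsto\widehat{\tau}$ embeds $\quatT$ into $V$.
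\end{theorem}

\begin{proof}
\emph{The rule is an injective homomorphism.} The bijection of Lemma~\ref{lem:product} identifies $\widehat{\tau}$ with the permutation $\tau\times\mathrm{id}$ of $W\times D$.

\medskip
\noindent\emph{Its values lie in $V$.} Let $\tau\in\quatT$ and take $k$ as in \eqref{eq:deep}. Every word either is shorter than $k$ or has exactly one prefix of length $k$. So, by Lemma~\ref{lem:product}, $D$ is partitioned by the finitely many sets
\[
\ov{w}\,0\,D\quad(|w|<k)\qquad\text{and}\qquad \ov{w}\,D\quad(|w|=k),
\]
which correspond to $\{w\}\times D$ and $wW\times D$ respectively. On a set of the first kind, $\widehat{\tau}$ replaces the prefix $\ov{w}\,0$ by $\ov{w\tau}\,0$, by definition. On a set of the second kind it replaces $\ov{w}$ by $\ov{w\tau}$, since for any element $\eta=\ov{u}\,0\,\xi$ of $D$ we have
\[
(\ov{w}\,\eta)\,\widehat{\tau}=\ov{(wu)\tau}\,0\,\xi=\ov{(w\tau)u}\,0\,\xi=\ov{w\tau}\,\eta .
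\]
By Lemma~\ref{lem:V}, $\widehat{\tau}\in V$.
\end{proof}

For example, let $\tau$ be the quasi-automorphism
\[
\varepsilon\mapsto 1,\quad 0\mapsto\varepsilon,\quad 00u\mapsto 0u,\quad 01u\mapsto 10u,\quad 1u\mapsto 11u\qquad(u\in W).
\]
Then $\widehat{\tau}$ is the element of $V$ that makes the prefix replacements
\[
0\mapsto 110,\quad 100\mapsto 0,\quad 1010\mapsto 10,\quad 1011\mapsto 1110,\quad 11\mapsto 1111 .
\]

\begin{remark}
The ingredients have a long history. The code $w\mapsto\ov{w}\,0$ is a standard self-delimiting code, and it is the mirror image, in its padding digits, of the insertion of a caret at each vertex in \cite{bmn}. Recoding a larger alphabet by binary words, in order to embed a group into $V$, goes back to Higman \cite{higman}. Partitions like the one above, with an end marker attached to the short words, are used by Birget in \cite[Section 4]{birget}.
\end{remark}

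\begin{remark}
The quasi-automorphisms are the only permutations $\tau$ of $W$ with $\widehat{\tau}\in V$. Indeed, if $\widehat{\tau}\in V$, then for each sufficiently long $w$ there is a word $z$ with $(\ov{w}\,\eta)\widehat{\tau}=z\eta$ for all $\eta\in D$. Taking $\eta=010^\omega$ in this identity and comparing with \eqref{eq:hat} gives $z=\ov{w\tau}$. Taking $\eta=\ov{a}\,0^\omega$ then gives $(wa)\tau=(w\tau)a$ for $a\in\{0,1\}$. So the image of the embedding is exactly $V\cap(\Sym(W)\times\{\mathrm{id}\})$.
\end{remark}

\section{An embedding $V\hookrightarrow\quatT$}\label{sec:reverse}

For completeness we include the other half of the equivalence between the two forms of Lehnert's conjecture. The idea of labeling the vertices by dyadic rationals is taken from \cite{lehnert} and \cite[Section 3]{bmn}; see also \cite{nsjg}.

\begin{proposition}[Lehnert]
The group $V$ is isomorphic to a subgroup of $\quatT$.
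\end{proposition}

\begin{proof}
The elements of $V$ that fix $0\CS$ pointwise form a subgroup $V_1$, which is a copy of $V$ acting on $1\CS$. It fixes $0^\omega$, and so acts faithfully on $D\setminus\{0^\omega\}$. The bijection $w\mapsto w10^\omega$ from $W$ to $D\setminus\{0^\omega\}$ turns this into a faithful action on $W$. If $v\in V_1$ is given by $p_i\xi\mapsto q_i\xi$, then it acts on $W$ by $p_iu\mapsto q_iu$, wherever this formula applies. Every sufficiently long word begins with some $p_i$, so $v$ acts as an element of $\quatT$.
\end{proof}

\end{document}
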